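\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{A bound for the Malliavin determinant uniform in the order of the chaos, and the density of two multiple integrals of arbitrary orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Lambda$ be the Malliavin matrix and $C$ the covariance matrix of two multiple Wiener--It\^o integrals of order $n\ge3$. We prove that $E\det\Lambda\ge\frac{n}{n-2}\det C$. The constant previously available for general $n$ was $2^{-71n}(n!)^{-2}$. We show that the optimal constant is $2n+1$ for $n=3,4$, and also for decoupled integrals of every order $n\ge3$. Finally, we list all pairs of multiple integrals, of equal or different orders, that have no joint density.
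\end{abstract}

{\bf 2020 AMS Classification Numbers:} 60H07, 60H05, 60G15, 60E15.

\section{Introduction}

Let $F$ and $G$ be random variables in a finite sum of Wiener chaoses, with Malliavin matrix $\Lambda$ and covariance matrix $C$. By a theorem of Nourdin, Nualart and Poly \cite[Theorem 3.1]{NNP},
\begin{equation}\label{nnp}
(F,G)\ \mbox{has no density}\quad\Longleftrightarrow\quad E\det\Lambda=0 .
\end{equation}
The covariance is much easier to compute than $E\det\Lambda$. The same authors asked (Question 6.2 in the arXiv version of \cite{NNP}) whether multiple integrals of the same order $n$ satisfy
\begin{equation}\label{main}
E\det\Lambda\ge c_n\det C
\end{equation}
with $c_n>0$. From now on $c_n$ denotes the largest constant for which (\ref{main}) holds for all such pairs.

The inequality was obtained in \cite{NNP} for $n=2$, with the constant $4$. Following work of Tudor \cite{T}, Nualart and Tudor \cite{NT} proved that
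\begin{equation}\label{nt}
(n-1)^2E\det\Lambda+\sum_{s=2}^{[(n-1)/2]}\frac{n(n-2s)}{s!^2}E\det\Lambda^{(s)}\ge n^2\det C,
\end{equation}
where $\Lambda^{(s)}$ is the Gram matrix of the $s$th derivatives of $F$ and $G$. This gives $c_3\ge\frac94$ and $c_4\ge\frac{16}9$. They also showed that two integrals of the same order have a joint density unless they are proportional. The question for $n\ge5$ was settled only recently by Kosov \cite{K2}, after a weaker estimate in \cite{K1}. His theorem applies to polynomials under general product measures, and in the Gaussian case it yields
\[
c_n\ge 2^{-71n}(n!)^{-2}.
\]

We show here that the constant does not decay at all. Our main result (Theorem \ref{t1}) implies that
\[
E\det\Lambda\ge\frac{n}{n-2}\det C\qquad\mbox{for every } n\ge3 .
\]
Thus $E\det\Lambda\ge\det C$ in every Wiener chaos. Since $\frac n{n-2}>\frac{n^2}{(n-1)^2}$, all the iterated matrices can be deleted from (\ref{nt}). The proof rests on an exact formula for $\det C$ in terms of the Wronskian $FDG-GDF$.

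We then study the value of $c_n$. Independent pairs suggest the value $n^2$, but an example shows that $c_n\le 2n+1$. We prove that
\[
c_3=7,\qquad c_4=9,
\]
and that $2n+1$ is the optimal constant for decoupled integrals of any order $n\ge3$ (Theorem \ref{t2}). For general kernels of order $n\ge5$ we do not determine $c_n$; we only obtain $\frac n{n-2}\le c_n\le 2n+1$.

Our last result removes the assumption of equal orders from the density criterion of \cite{NT}. It was observed in \cite{T} that the criterion fails for different orders, and the case of orders $(n,2)$ was left open there. We prove in Theorem \ref{t3} that two nonzero integrals of different orders have a joint density, except when both are multiples of Hermite polynomials of one Gaussian variable, or of Laguerre polynomials of one chi-square variable.

Section 2 fixes the notation. The formula for the determinant of the covariance is derived in Section 3, and the main estimate in Section 4. Section 5 deals with the optimal constant and Section 6 with absolute continuity.

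\section{Preliminaries}

The facts recalled in this section can be found in \cite{N,NP}. Let $W$ be an isonormal process over a real separable Hilbert space $H$ with orthonormal basis $(e_i)$. For a symmetric tensor $f\in H^{\odot n}$, the multiple integral $I_n(f)$ is normalized so that $E[I_n(f)^2]=n!\|f\|^2$. Thus $I_n(h^{\otimes n})=H_n(W(h))$ when $\|h\|=1$, where $H_n$ is the monic Hermite polynomial. We write $J_l$ for the projection onto the $l$th chaos, $f\otimes_rg$ for the contraction of $r$ indices, and $f\tilde\otimes_rg$ for its symmetrization. The product formula reads
\begin{equation}\label{prod}
I_n(f)I_m(g)=\sum_{r=0}^{n\wedge m}r!\binom nr\binom mr I_{n+m-2r}(f\tilde\otimes_rg).
\end{equation}

Let $D$ be the Malliavin derivative and $\delta$ its adjoint. Put $D_iF=\langle DF,e_i\rangle$ and $f_i=f\otimes_1e_i$. Then $D_iI_n(f)=nI_{n-1}(f_i)$ and $\delta DI_n(f)=nI_n(f)$. The Malliavin matrix $\Lambda$ of $(F,G)$ is the Gram matrix of $DF$ and $DG$, so Lagrange's identity gives
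\[
\det\Lambda=\frac12\sum_{i,j}\omega_{ij}^2,\qquad \omega_{ij}=D_iF\,D_jG-D_jF\,D_iG .
\]
For $F=I_n(f)$ and $G=I_m(g)$, formula (\ref{prod}) yields
\begin{equation}\label{omega}
\omega_{ij}=nm\sum_{r=0}^{(n\wedge m)-1}r!\binom{n-1}r\binom{m-1}r
I_{n+m-2-2r}\bigl(f_i\tilde\otimes_rg_j-f_j\tilde\otimes_rg_i\bigr).
\end{equation}
In particular, if $m=n$,
\begin{equation}\label{tau}
E\det\Lambda=\sum_{k=1}^n\tau_k,\qquad\mbox{where}\quad
\tau_k=\frac12\sum_{i,j}E\bigl[(J_{2k-2}\,\omega_{ij})^2\bigr].
\end{equation}
The term $\tau_k$ is called $T^{(1)}_{n-k}$ in \cite{NT}.

If $f$ and $g$ are replaced by their projections onto the tensor powers of ${\rm span}(e_1,\dots,e_d)$, the corresponding derivatives converge in $L^4(\Omega;H)$ as $d\to\infty$, by hypercontractivity. Hence $\det C$ and all the $\tau_k$ converge, and it suffices to prove our inequalities in finite dimension.

In Sections 3--5 we therefore take $H=\mathbb R^d$ and regard $F,G$ as polynomials of a standard Gaussian vector $X$. Then $D_i=\partial/\partial x_i$ has adjoint $\delta_i=x_i-D_i$, and
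\begin{equation}\label{ccr}
D_j\delta_k=\delta_kD_j+1_{\{j=k\}}.
\end{equation}
Consequently, for polynomials $\varphi,\chi$,
\begin{equation}\label{iso}
E[\delta_i\varphi\;\delta_j\chi]=1_{\{i=j\}}E[\varphi\chi]+E[D_j\varphi\,D_i\chi].
\end{equation}

Let $X'$ be an independent copy of $X$, and set $Y^\rho=\rho X+\sqrt{1-\rho^2}X'$ for $\rho\in[0,1]$. Mehler's formula gives
\begin{equation}\label{mehler}
E[\varphi(X)\varphi(Y^\rho)]=\sum_{l\ge0}\rho^lE[(J_l\varphi)^2].
\end{equation}
We will also use the Gaussian interpolation formula: for a polynomial $\Psi$ on $\mathbb R^d\times\mathbb R^d$,
\begin{equation}\label{price}
\frac d{d\rho}E[\Psi(X,Y^\rho)]=E[(\Delta_{xy}\Psi)(X,Y^\rho)],\qquad
\Delta_{xy}=\sum_{i=1}^d\frac{\partial^2}{\partial x_i\partial y_i}.
\end{equation}

\section{Decomposition of the determinant of the covariance matrix}

In this section $F$ and $G$ are arbitrary polynomials. We associate with them the Wronskian and the antisymmetric kernel
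\[
U=F\,DG-G\,DF,\qquad K(x,y)=F(x)G(y)-G(x)F(y),
\]
and we put
\[
B(\rho)=E\bigl[K(X,Y^\rho)\,(\Delta_{xy}K)(X,Y^\rho)\bigr].
\]

\begin{prop}\label{p1}
For all polynomials $F$ and $G$,
\begin{equation}\label{identity}
E[F^2]E[G^2]-(E[FG])^2=\sum_{l\ge0}\frac{E\|J_lU\|^2}{l+1}-2\int_0^1B(\rho)\,d\rho .
\end{equation}
\end{prop}

\pf Write $[a,b]=a_1b_2-a_2b_1$ for $a,b\in\mathbb R^2$. Any four vectors of the plane satisfy the Pl\"ucker relation
\[
[a,b][a',b']-[a',b][a,b']=[a,a'][b,b'].
\]
Let $\psi=(F,G)^\top$, and take $a=\psi(x)$, $a'=D_i\psi(x)$, $b=\psi(y)$, $b'=D_i\psi(y)$. After summing over $i$ we get
\[
K\,\Delta_{xy}K-\langle\nabla_xK,\nabla_yK\rangle=\langle U(x),U(y)\rangle .
\]
Therefore
\[
\Delta_{xy}(K^2)=2K\Delta_{xy}K+2\langle\nabla_xK,\nabla_yK\rangle
=4K\Delta_{xy}K-2\langle U(x),U(y)\rangle .
\]
By (\ref{price}) and (\ref{mehler}), the function $\Phi(\rho)=E[K(X,Y^\rho)^2]$ satisfies
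\[
\Phi'(\rho)=4B(\rho)-2\sum_{l\ge0}\rho^lE\|J_lU\|^2 .
\]
We have $\Phi(1)=0$ because $K(x,x)=0$, and $\Phi(0)$ is twice the left side of (\ref{identity}). It remains to integrate over $[0,1]$. \qed

\section{The Malliavin matrix of two multiple integrals of the same order}

In this section and the next one, $F=I_n(f)$ and $G=I_n(g)$ with $n\ge2$. The left side of (\ref{identity}) is then $\det C$, and we examine the two terms on the right side in turn. The first one is computed by the Weitzenb\"ock identity for one-forms on Gaussian space (see \cite{S}); we include the short argument.

\begin{lemma}\label{l1}
For $k=1,\dots,n$ we have $E\|J_{2k-1}U\|^2=2\tau_k/k$. All the other chaos components of $U$ vanish.
\end{lemma}

\pf The second claim follows from (\ref{prod}). Since $F$ and $G$ have the same order,
\[
\delta U=\bigl(nFG-\langle DF,DG\rangle\bigr)-\bigl(nGF-\langle DG,DF\rangle\bigr)=0 .
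\]
Let $V=J_{2k-1}U$. Then $\delta V=J_{2k}\delta U=0$, and (\ref{iso}) shows that
\[
\sum_{i,j}E[D_iV_j\,D_jV_i]=-E\|V\|^2 .
\]
Moreover $\sum_{i,j}E[(D_iV_j)^2]=(2k-1)E\|V\|^2$. From $D_iU_j-D_jU_i=2\omega_{ij}$ we get $D_iV_j-D_jV_i=2J_{2k-2}\,\omega_{ij}$. Hence
\[
8\tau_k=\sum_{i,j}E\bigl[(D_iV_j-D_jV_i)^2\bigr]=2(2k-1)E\|V\|^2+2E\|V\|^2=4kE\|V\|^2 .
\]
\qed

The sign of $B$ comes from the fact that a product of two integrals of order $n$ has no component of order above $2n$. This use of the spectrum originates in \cite{L,ACP}. It was combined with an interpolation in \cite{MNPP} to prove moment inequalities for squares of multiple integrals.

\begin{lemma}\label{l2}
For $0<\rho<1$,
\[
B(\rho)\ge2(n-1)\rho^{2n-3}(1-\rho^2)\,\tau_1 .
\]
\end{lemma}

\pf We work on the Gaussian space generated by $(X,X')$. Let $\mathcal N$ be the operator $\delta D$ of this space and $\mathcal J_l$ its chaos projections. By the chain rule, for any polynomial $\Psi$,
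\[
\mathcal N[\Psi(X,Y^\rho)]=\bigl(\mathcal N_x\Psi+\mathcal N_y\Psi-2\rho\,\Delta_{xy}\Psi\bigr)(X,Y^\rho),
\]
where $\mathcal N_x=\sum_i(x_i\partial_{x_i}-\partial_{x_i}^2)$ and $\mathcal N_y$ is defined likewise. We have $\mathcal N_xK=\mathcal N_yK=nK$. So, with $Z=K(X,Y^\rho)$,
\[
2\rho\,(\Delta_{xy}K)(X,Y^\rho)=(2n-\mathcal N)Z .
\]
As $Z$ is a polynomial of degree at most $2n$ in $(X,X')$, it follows that
\begin{equation}\label{Bpos}
\rho B(\rho)=\sum_{l=0}^{2n}\Bigl(n-\frac l2\Bigr)E[(\mathcal J_lZ)^2]\ge(n-1)E[(\mathcal J_2Z)^2].
\end{equation}
Now apply the product formula over $\mathbb R^{2d}$ to $F(X)G(Y^\rho)$. Since $E[X_iY^\rho_j]=\rho1_{\{i=j\}}$, each contracted index contributes a factor $\rho$, and the term $r=n-1$ is
\[
\mathcal J_2[F(X)G(Y^\rho)]=\rho^{n-1}\sum_{i,j}n^2(n-1)!\langle f_i,g_j\rangle\bigl(X_iY^\rho_j-\rho1_{\{i=j\}}\bigr).
\]
Here $n^2(n-1)!\langle f_i,g_j\rangle=E[D_iFD_jG]$. Exchanging $F$ and $G$, subtracting, and using the antisymmetry of $\omega$, we find
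\[
\mathcal J_2Z=\rho^{n-1}\sum_{i,j}E[\omega_{ij}]X_iY_j^\rho
=\rho^{n-1}\sqrt{1-\rho^2}\sum_{i,j}E[\omega_{ij}]X_iX_j' .
\]
Thus $E[(\mathcal J_2Z)^2]=2\rho^{2n-2}(1-\rho^2)\tau_1$, and (\ref{Bpos}) gives the lemma. \qed

We can now prove the main result.

\begin{theorem}\label{t1}
Let $n\ge2$, $f,g\in H^{\odot n}$ and $(F,G)=(I_n(f),I_n(g))$. Then
\begin{equation}\label{weighted}
\det C\le\frac{n-2}{n}\,\tau_1+\sum_{k=2}^n\frac{\tau_k}{k^2}.
\end{equation}
In particular, for every $n\ge3$,
\[
E\det\Lambda\ge\frac n{n-2}\det C .
\]
\end{theorem}

\pf Proposition \ref{p1} and Lemma \ref{l1} give
\[
\det C=\sum_{k=1}^n\frac{\tau_k}{k^2}-2\int_0^1B(\rho)\,d\rho .
\]
By Lemma \ref{l2},
\[
2\int_0^1B(\rho)\,d\rho\ge4(n-1)\Bigl(\frac1{2n-2}-\frac1{2n}\Bigr)\tau_1=\frac2n\,\tau_1,
\]
which proves (\ref{weighted}). If $n\ge3$ and $k\ge2$, then $k^{-2}\le\frac14<\frac{n-2}n$, so the second claim follows from (\ref{tau}). \qed

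\begin{remark}
Inequality (\ref{weighted}) is an equality when $F$ and $G$ depend on disjoint sets of coordinates. In that case $\tau_1=\dots=\tau_{n-1}=0$ and $\tau_n=n^2\det C$. For $n=2$, (\ref{weighted}) contains the bound of \cite{NNP}, and $c_2=4$.
\end{remark}

\section{The optimal constant}

We call the pair $(F,G)$ {\it decoupled} if there is an orthogonal decomposition $H=V_1\oplus\dots\oplus V_n$ such that $f$ and $g$ are symmetrizations of elements of $V_1\otimes\dots\otimes V_n$. The approximation of Section 2 preserves this property if the basis is adapted to the decomposition. In finite dimension it means that the indices $1,\dots,d$ are split into blocks $\mathcal I_1,\dots,\mathcal I_n$, and that $F$ and $G$ are linear in each group of variables $X^{(t)}=(X_i)_{i\in\mathcal I_t}$.

\begin{example}\label{ex}
{\rm Let $\xi_{t,j}$, $\eta_1$, $\eta_2$ be independent standard Gaussian variables, and set
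\[
S=\frac1{\sqrt N}\sum_{j=1}^N\prod_{t=1}^{n-1}\xi_{t,j},\qquad F=S\eta_1,\qquad G=S\eta_2 .
\]
This is a decoupled pair of order $n$ with $\det C=1$. With $\eta=(\eta_1,\eta_2)^\top$ we have $\Lambda=S^2\,{\rm Id}+\|DS\|^2\eta\eta^\top$, so that
\[
\det\Lambda=S^4+S^2\|DS\|^2(\eta_1^2+\eta_2^2).
\]
By duality, $(n-1)E[S^4]=E[S^3\delta DS]=3E[S^2\|DS\|^2]$. Hence
\[
E\det\Lambda=\frac{2n+1}3E[S^4]=\frac{2n+1}3\Bigl(3+\frac{3^{n-1}-3}N\Bigr).
\]
Letting $N\to\infty$, we obtain $c_n\le2n+1$.}
\end{example}

To find matching lower bounds we introduce the matrices
\[
P_{ij}=E[D_iFD_jF],\qquad Q_{ij}=E[D_iGD_jG],\qquad R_{ij}=E[D_iFD_jG]
\]
and the quantity
\begin{equation}\label{theta}
\theta=\sum_{i,j}\bigl(R_{ij}^2-P_{ij}Q_{ij}\bigr)
=(n\,n!)^2\bigl(\|f\otimes_{n-1}g\|^2-\|f\otimes_1g\|^2\bigr).
\end{equation}
Note that $\theta=0$ when $n=2$, and that $\tau_1=\sum_{i,j}(R_{ij}^2-R_{ij}R_{ji})$. The second estimate below is the main step of this section. Its form was suggested by the monogamy inequalities of quantum information theory \cite{CKW,OV}, which are not used in the proof.

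\begin{prop}\label{p2}
We have $\theta\le\tau_1$ and $\theta\le\det C$.
\end{prop}

\pf Let $K_{ik}=(\partial_{x_i}\partial_{y_k}K)(X,X')$. By the independence of $X$ and $X'$,
\begin{equation}\label{KK}
E[K_{ik}K_{jl}]=P_{ij}Q_{kl}+Q_{ij}P_{kl}-R_{ij}R_{lk}-R_{ji}R_{kl}.
\end{equation}
It follows that
\[
\tau_1-\theta=\frac12E\Bigl[\Bigl(\sum_iK_{ii}\Bigr)^2\Bigr]\ge0,
\qquad \theta=-\frac12\sum_{i,j}E[K_{ij}K_{ji}].
\]
This proves the first estimate. It also shows that $\theta=0$ if $F,G$ are linearly dependent, and that $\theta$, like $\det C$, is multiplied by $(\det A)^2$ when a matrix $A$ is applied to $\psi=(F,G)^\top$.

If the $n$th chaos has dimension one, there is nothing more to prove. Otherwise its orthonormal pairs form a nonempty compact set. Let $\lambda$ be the maximum of $\theta$ on this set, and from now on let $\psi$ be a maximizer. The function $\theta-\lambda\det C$ is nonpositive on all pairs and vanishes at $\psi$. We must show that $\lambda\le1$.

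\smallskip
{\it Step 1: the equation satisfied by $\psi$.} Consider the $2\times2$ matrices $m_{ij}=E[D_i\psi\,(D_j\psi)^\top]$ and their adjugates:
\[
m_{ij}=\begin{pmatrix}P_{ij}&R_{ij}\\R_{ji}&Q_{ij}\end{pmatrix},\qquad
m_{ij}^\#=\begin{pmatrix}Q_{ij}&-R_{ij}\\-R_{ji}&P_{ij}\end{pmatrix}.
\]
They are the blocks of two symmetric $2d\times2d$ matrices $M=(m_{ij})$ and $\widetilde M=(m_{ij}^\#)$. To any matrix $A=(a_{ij})$ with $2\times2$ blocks we attach the operator $L_A=\sum_{i,j}a_{ij}\delta_iD_j$. It maps pairs in the $n$th chaos to pairs in the $n$th chaos, and by duality
\begin{equation}\label{LA}
E\langle\psi,L_A\psi\rangle=\tr(AM).
\end{equation}
Differentiating the first expression in (\ref{theta}), we see that the derivative of $\theta$ at $\psi$ in a direction $\phi$ is $-2E\langle\phi,L_{\widetilde M}\psi\rangle$. The derivative of $\det C$ is $2E\langle\phi,\psi\rangle$. Therefore
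\begin{equation}\label{EL}
L_{\widetilde M}\psi=-\lambda\psi .
\end{equation}

{\it Step 2: applying $L_M$ to this equation.} By (\ref{ccr}),
\[
L_ML_{\widetilde M}=L_{M\widetilde M}+\sum_{i,j,k,l}m_{ij}m_{kl}^\#\,\delta_i\delta_kD_jD_l .
\]
The operator $\delta_i\delta_kD_jD_l$ does not change if $(i,j)$ and $(k,l)$ are exchanged. On the other hand, polarizing the identity $mm^\#=(\det m)\,{\rm Id}$ and using (\ref{KK}), we get
\[
m_{ij}m_{kl}^\#+m_{kl}m_{ij}^\#=\tr(m_{ij}m_{kl}^\#)\,{\rm Id}=E[K_{ik}K_{jl}]\,{\rm Id}.
\]
Computing $E\langle\psi,L_ML_{\widetilde M}\psi\rangle$ with the help of (\ref{LA}) and (\ref{EL}), we arrive at
\[
-\lambda\tr(M^2)=\tr(M\widetilde MM)+\frac12\sum_{i,j,k,l}E[K_{ik}K_{jl}]\;E\langle D_iD_k\psi,D_jD_l\psi\rangle .
\]
The last sum is the trace of the product of two Gram matrices indexed by the pairs $(i,k)$, so it is nonnegative. Thus
\begin{equation}\label{step2}
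-\lambda\tr(M^2)\ge\tr(M\widetilde MM).
\end{equation}

{\it Step 3: a lower bound for $\widetilde M$.} Let $w=(u_1,v_1,\dots,u_d,v_d)^\top$. Since $F,G$ are orthonormal, (\ref{iso}) gives
\begin{align*}
E\Bigl[\Bigl(\sum_i(u_i\delta_iG-v_i\delta_iF)\Bigr)^2\Bigr]
&=\|u\|^2+\|v\|^2+u^\top Qu+v^\top Pv-2u^\top Rv\\
&=w^\top({\rm Id}+\widetilde M)w .
\end{align*}
So ${\rm Id}+\widetilde M$ is positive semidefinite, and $\tr(M\widetilde MM)\ge-\tr(M^2)$. As $\tr M=2n$, we have $M\ne0$, and (\ref{step2}) yields $\lambda\le1$. \qed

\begin{theorem}\label{t2}
Let $(F,G)=(I_n(f),I_n(g))$. Suppose that either
\begin{itemize}
\item[(a)] $n\in\{3,4\}$, or
\item[(b)] $n\ge3$ and the pair is decoupled.
\end{itemize}
Then
\[
E\det\Lambda\ge(2n+1)\det C,
\]
and in both cases the constant is optimal. In particular, $c_3=7$ and $c_4=9$.
\end{theorem}

\pf Optimality follows from Example \ref{ex}.

(a) The highest term of (\ref{tau}) is computed in \cite{NT} (Proposition 2 of the 2014 arXiv version, with $m=n$ and $k=1$):
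\[
\tau_n=(n\,n!)^2\sum_{s=0}^{n-1}\binom{n-1}s^2(a_s-a_{s+1}),\qquad a_s=\|f\otimes_sg\|^2 .
\]
The sum equals $a_0-a_3+3(a_1-a_2)$ for $n=3$ and $a_0-a_4+8(a_1-a_3)$ for $n=4$. Since $\det C=n!^2(a_0-a_n)$, in both cases
\[
\tau_n=n^2\det C-n(n-2)\theta .
\]
We use the two parts of Proposition \ref{p2} in succession:
\[
E\det\Lambda\ge\tau_n+\tau_1\ge n^2\det C-(n^2-2n-1)\theta\ge(2n+1)\det C .
\]

(b) For $T\subset[n]=\{1,\dots,n\}$, let $\mathcal F_T$ be the $\sigma$-field generated by the $X^{(t)}$ with $t\in T$. Put
\[
C_T=E[\psi\psi^\top\mid\mathcal F_T],\qquad \mu_k=\binom nk^{-1}\sum_{|T|=k}E\det C_T .
\]
Thus $\mu_0=\det C$.

We first express $E\det\Lambda$ through the $\mu_k$. For each $t$ we have $\psi=\sum_{i\in\mathcal I_t}X_iD_i\psi$, and these derivatives do not depend on $X^{(t)}$. Hence
\[
A_t:=C_{[n]\setminus\{t\}}=\sum_{i\in\mathcal I_t}D_i\psi\,(D_i\psi)^\top .
\]
So $\Lambda=\sum_tA_t$ and $\det\Lambda=\frac12\sum_{s,t}\tr(A_sA_t^\#)$. Let $s\ne t$ and $T=[n]\setminus\{s,t\}$. Given $\mathcal F_T$, the matrices $A_s$ and $A_t$ are independent and both have mean $C_T$. It follows that
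\begin{equation}\label{dec1}
E\det\Lambda=n\mu_{n-1}+n(n-1)\mu_{n-2}.
\end{equation}

Next we compute the increments of $\mu_k$. If $i$ and $j$ lie in different blocks, then $D_i\psi\,(D_j\psi)^\top$ is linear in the group of variables containing $X_i$, so $m_{ij}=0$. Moreover $C_{\{t\}}=\sum_{i,j\in\mathcal I_t}X_iX_jm_{ij}$, and the formula for Gaussian fourth moments gives
\[
E\det C_{\{t\}}=\det C+\sum_{i,j\in\mathcal I_t}\bigl(2P_{ij}Q_{ij}-R_{ij}^2-R_{ij}R_{ji}\bigr).
\]
Summing over $t$, we obtain
\begin{equation}\label{dec2}
n(\mu_1-\mu_0)=\tau_1-2\theta .
\end{equation}
Let $|T|=k\le n-2$. Conditionally on $\mathcal F_T$, $(F,G)$ is a decoupled pair of order $n-k$ with covariance $C_T$. Denote its quantities $\tau_1$ and $\theta$ by $\tau_{1,T}$ and $\theta_T$. We apply (\ref{dec2}) to this pair, take expectations and average over $T$:
\begin{equation}\label{dec3}
(n-k)(\mu_{k+1}-\mu_k)=\binom nk^{-1}\sum_{|T|=k}E[\tau_{1,T}-2\theta_T].
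\end{equation}
By Proposition \ref{p2}, $\tau_{1,T}-2\theta_T\ge-\theta_T\ge-\det C_T$. So the right side of (\ref{dec3}) is at least $-\mu_k$, which means that $\mu_k/(n-k)$ is nondecreasing for $0\le k\le n-1$. Since $n\ge3$, this and (\ref{dec2}) imply
\begin{equation}\label{dec4}
\mu_{n-2}\ge\frac2{n-1}\,\mu_1\ge\frac2{n-1}\Bigl(\det C-\frac\theta n\Bigr).
\end{equation}

The last increment admits a better estimate. If $|T|=n-2$, then $\theta_T=0$ by (\ref{theta}), and Jensen's inequality gives
\[
E[\tau_{1,T}]\ge\frac12\sum_{t\notin T}\sum_{i,j\in\mathcal I_t}(E[\omega_{ij}])^2 .
\]
The average of the right side over $T$ is $2\tau_1/n$. By (\ref{dec3}), $\mu_{n-1}\ge\mu_{n-2}+\tau_1/n$. Together with (\ref{dec1}), (\ref{dec4}) and $\tau_1\ge\theta$, this yields
\begin{align*}
E\det\Lambda\ge n^2\mu_{n-2}+\tau_1&\ge\frac{2n}{n-1}(n\det C-\theta)+\theta\\
&=(2n+1)\det C+\frac{n+1}{n-1}(\det C-\theta).
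\end{align*}
The last term is nonnegative by Proposition \ref{p2}. \qed

\begin{remark}
Theorem \ref{t2} leads us to conjecture that $c_n=2n+1$ for all $n\ge3$.
\end{remark}

\section{The density of two multiple integrals of arbitrary orders}

We return to a general Hilbert space $H$ and allow the two orders to differ. To $f\in H^{\odot n}$ and $g\in H^{\odot m}$ we attach the homogeneous polynomials
\[
p(x)=\langle f,x^{\otimes n}\rangle,\qquad q(x)=\langle g,x^{\otimes m}\rangle,\qquad x\in H .
\]
They determine $f$ and $g$ by polarization, and their Hessians are self-adjoint Hilbert--Schmidt operators on $H$. The following proposition describes the pairs for which the terms $r=0$ and $r=1$ of (\ref{omega}) vanish. Following the Hessian along normal lines, as we do in its proof, is a classical device in the theory of isoparametric hypersurfaces (see \cite{CR}).

\begin{prop}\label{p3}
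Let $n,m\ge1$, $n\ne m$, and $f,g\ne0$. Assume that on $H$
\begin{equation}\label{two}
\nabla p\otimes\nabla q=\nabla q\otimes\nabla p,\qquad \nabla^2p\;\nabla^2q=\nabla^2q\;\nabla^2p .
\end{equation}
Then there are nonzero constants $a,b$ such that either
\begin{itemize}
\item $p(x)=a\langle h,x\rangle^n$ and $q(x)=b\langle h,x\rangle^m$ for a unit vector $h$, or
\item $n$ and $m$ are even, and $p(x)=a\|\Pi x\|^n$, $q(x)=b\|\Pi x\|^m$ for an orthogonal projection $\Pi$ of finite rank $N\ge2$.
\end{itemize}
\end{prop}

\pf Choose an open ball $O$ on which the nonzero polynomial $pq$ does not vanish. After changing signs we may assume that $p,q>0$ on $O$. The first relation in (\ref{two}) and Euler's identity give $np\nabla q=mq\nabla p$. So, with $s=p^{1/n}$, we have $q=cs^m$ on $O$ for a constant $c>0$.

Put $v=\nabla s$ and $A=\nabla^2s$. By homogeneity, $\langle v(x),x\rangle=s(x)>0$ and $A(x)x=0$. For every $k\ge1$,
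\begin{equation}\label{hess}
\nabla^2(s^k)=ks^{k-2}\bigl(sA+(k-1)\,v\otimes v\bigr).
\end{equation}
These operators commute for $k=n$ and $k=m$. Since $n\ne m$, it follows that $A$ commutes with $v\otimes v$, and so $Av=\kappa v$ for a scalar function $\kappa$. But $\kappa s=\langle Av,x\rangle=\langle v,Ax\rangle=0$. Hence $Av=0$, and $\|v\|$ is constant on $O$. Multiplying $f$ by a positive constant, we may assume that $\|v\|=1$.

An integral curve of $v$ has acceleration $Av=0$. Therefore, for small $t$ and locally uniformly in $x\in O$,
\[
v(x+tv(x))=v(x),\qquad s(x+tv(x))=s(x)+t .
\]
Differentiating the first relation with respect to $x$, we get
\begin{equation}\label{ric}
A(x+tv(x))\,\bigl({\rm Id}+tA(x)\bigr)=A(x).
\end{equation}
By (\ref{hess}) with $k=n$, the self-adjoint operator $A(x)$ is compact. Let $w$ be a unit eigenvector with eigenvalue $\lambda\ne0$. Then $w\perp v(x)$, and (\ref{hess}) and (\ref{ric}) give, for small $t$,
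\[
(1+t\lambda)\,\bigl\langle\nabla^2p(x+tv(x))\,w,w\bigr\rangle=n\lambda\,(s(x)+t)^{n-1}.
\]
Both sides are polynomials in $t$, so the equality also holds at $t=-1/\lambda$. This is impossible if $n=1$, and otherwise it forces $\lambda=1/s(x)$. Consequently
\[
\Pi(x):=\nabla^2(s^2/2)(x)=s(x)A(x)+v(x)\otimes v(x)
\]
is a nonzero orthogonal projection of finite rank.

We claim that $\Pi$ is constant on $O$. Let $\Pi_u$ be its derivative at $x$ in the direction $u$. From $\Pi^2=\Pi$ we get $\Pi\Pi_u+\Pi_u\Pi=\Pi_u$. Thus $\langle\Pi_uw,w'\rangle=0$ whenever $w,w'$ are both in the range or both in the kernel of $\Pi(x)$. The trilinear form $(u,w,w')\mapsto\langle\Pi_uw,w'\rangle$ is symmetric, being the third derivative of $s^2/2$. Among three vectors, each taken in the range or in the kernel, two lie in the same subspace. So the form vanishes, which proves the claim.

Since $\langle\Pi x,x\rangle=\langle v(x),x\rangle^2=s(x)^2$, we have $p=\|\Pi x\|^n$ and $q=c\|\Pi x\|^m$ on $O$. Recall that polynomials which agree on $O$ agree on $H$. If $\Pi$ has rank one, then $\|\Pi x\|=\langle h,x\rangle$ on $O$ for a unit vector $h$, and we are in the first case. Suppose that the rank is at least two. The identity $p^2=\|\Pi x\|^{2n}$ holds on $H$, so $p$ has no zero on the unit sphere of the range of $\Pi$. This sphere is connected, so $p$ cannot be odd, and $n$ is even. For the same reason $m$ is even, and we are in the second case. \qed

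We write $L_k^{(\alpha)}$ for the generalized Laguerre polynomial of degree $k$. The case $n=m$ of the next theorem is the result of \cite{NT}.

\begin{theorem}\label{t3}
Let $n,m\ge1$, and let $F=I_n(f)$ and $G=I_m(g)$ be nonzero. The law of $(F,G)$ fails to be absolutely continuous if and only if one of the following holds, with nonzero constants $a,b$:
\begin{itemize}
\item[(i)] $n=m$ and $G=aF$;
\item[(ii)] $F=aH_n(W(h))$ and $G=bH_m(W(h))$ for a unit vector $h\in H$;
\item[(iii)] $n$ and $m$ are even, and there are orthonormal vectors $h_1,\dots,h_N$, $2\le N<\infty$, such that, with $\Gamma=\frac12\sum_{i=1}^NW(h_i)^2$,
\[
F=aL_{n/2}^{(N/2-1)}(\Gamma),\qquad G=bL_{m/2}^{(N/2-1)}(\Gamma).
\]
\end{itemize}
\end{theorem}

\pf In each of the three cases $(F,G)$ takes its values on a curve parametrized by polynomials, which is a Lebesgue null set.

Conversely, suppose that there is no density. Then $E\det\Lambda=0$ by (\ref{nnp}). If $n=m$, we get $\det C=0$ from Theorem \ref{t1} (or from $\Lambda=C$ when $n=1$), and (i) holds.

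Let $n\ne m$. All the $\omega_{ij}$ vanish, so (\ref{omega}) gives
\[
f_i\tilde\otimes_rg_j=f_j\tilde\otimes_rg_i\qquad\mbox{for all $i,j$ and } 0\le r<n\wedge m .
\]
Take the scalar product with $x^{\otimes(n+m-2-2r)}$. For $r=0$ we obtain $\partial_ip\,\partial_jq=\partial_jp\,\partial_iq$. For $r=1$ we obtain
\[
\sum_k\partial_{ik}p\;\partial_{jk}q=\sum_k\partial_{jk}p\;\partial_{ik}q,
\]
a relation which holds trivially if $n\wedge m=1$. Hence (\ref{two}) is satisfied and Proposition \ref{p3} applies.

In its first case, $f=ah^{\otimes n}$ and $g=bh^{\otimes m}$, which is (ii). In its second case, let $h_1,\dots,h_N$ be an orthonormal basis of the range of $\Pi$. Then $f$ is a multiple of the symmetrization of $(\sum_ih_i\otimes h_i)^{\otimes n/2}$. So $F$ is a polynomial in $(W(h_1),\dots,W(h_N))$ that is invariant under the orthogonal group, and therefore $F=\varphi(\Gamma)$ for a polynomial $\varphi$. The relation $\delta DF=nF$ becomes
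\[
t\varphi''(t)+\Bigl(\frac N2-t\Bigr)\varphi'(t)+\frac n2\varphi(t)=0,
\]
whose polynomial solutions are the multiples of $L_{n/2}^{(N/2-1)}$. The same argument applies to $G$, and (iii) follows. \qed

\end{document}
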